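\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[totalwidth=16cm,totalheight=24cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\PSL}{\mathrm{PSL}_2(\R)}
\newcommand{\geo}[1]{\overline{#1}}

\begin{document}

\title[Prescribing the bending of anti-de Sitter quasicircles]
{Prescribing the bending of anti-de Sitter quasicircles: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

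\begin{abstract}
Merlin and Schlenker proved that two bounded measured laminations of the
hyperbolic plane which strongly fill are the bending laminations of the convex
hull of a parameterized quasicircle in $\partial AdS^3$. We give a short proof
of this theorem, working with the equivalent equation between a left and a right
earthquake. After a shift of one index, the discrete form of this equation can
be solved for any two finite laminations, by Brouwer's theorem on a cube. One
cross-ratio inequality then shows that the discrete solutions subconverge to a
quasi-symmetric solution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Quasi-symmetric maps and measured laminations}

Let $\HH^2$ be the upper half-plane, with boundary $\RP^1=\R\cup\{\infty\}$. The
\emph{quasi-symmetric} homeomorphisms of $\RP^1$ are the boundary values of
orientation-preserving quasi-conformal diffeomorphisms of $\HH^2$. They form a
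group. Its quotient by post-composition with $\PSL$ is the universal
Teichm\"uller space $\cT$.

A \emph{measured lamination} is a locally finite Borel measure $\lambda$ on the
space of unoriented geodesics of $\HH^2$ whose support consists of pairwise
disjoint geodesics, the \emph{leaves}. Homeomorphisms of $\RP^1$ act on measured
laminations by moving endpoints. For a geodesic arc $\gamma$, let
$i(\gamma,\lambda)$ be the mass of the leaves that \emph{cross} $\gamma$, that
is, meet it transversally.

\begin{defi}
A measured lamination $\lambda$ is \emph{bounded} if $i(\gamma,\lambda)$ is
bounded over all segments $\gamma$ of length $1$. Two measured laminations
$\lambda,\mu$ \emph{strongly fill} if for every $m>0$ there is a length beyond
which all geodesic segments $\gamma$ satisfy
$i(\gamma,\lambda)+i(\gamma,\mu)\geq m$.
\end{defi}

\subsection{Fixed points of compositions of earthquakes}

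We write $E^l_\alpha$ and $E^r_\alpha$ for the boundary values of the left and
right earthquakes along a bounded lamination $\alpha$. They are defined up to
post-composition with $\PSL$. A bounded lamination $\lambda$ gives two mutually
inverse transformations of $\cT$,
\[
\cE^l(\lambda)(u)=E^l_{u_*\lambda}\circ u,\qquad
\cE^r(\lambda)(u)=E^r_{u_*\lambda}\circ u .
\]
The two theorems below are the main results of Merlin and Schlenker \cite{MS}.
The purpose of this paper is to give them a simpler proof.

\begin{introthm}\label{tm:earthquakes}
If $\lambda$ and $\mu$ are bounded measured laminations that strongly fill, then
some quasi-symmetric homeomorphism $u$ satisfies
$\cE^l(\lambda)(u)=\cE^r(\mu)(u)$ in $\cT$.
\end{introthm}

The common value is then a fixed point of $\cE^l(\lambda)\circ\cE^l(\mu)$.

\subsection{Bending laminations of convex hulls}

The boundary of the anti-de Sitter space $AdS^3$ is identified with
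$\RP^1\times\RP^1$. A \emph{parameterized quasicircle} is a map
$U:\RP^1\to\partial AdS^3$ whose two components are quasi-symmetric. The convex
hull of its image lies between a future and a past pleated surface. Each of them
carries a bending lamination, which we regard as a measure on pairs of distinct
points of $U(\RP^1)$.

\begin{introthm}\label{tm:bending}
If $\lambda_+$ and $\lambda_-$ are bounded measured laminations that strongly
fill, then there is a parameterized quasicircle $U$ such that the convex hull of
$U(\RP^1)$ has future bending lamination $U_*\lambda_+$ and past bending
lamination $U_*\lambda_-$.
\end{introthm}

\subsection{Related results}

\subsubsection*{Closed surfaces}
The relation between earthquakes and convex hulls in $AdS^3$ is due to Mess
\cite{Mess}. For two laminations that fill a closed surface, existence was proved
by Bonsante and Schlenker \cite{BS}, and uniqueness recently by Prosanov,
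Schlenker and Smith \cite{PSS}. We use neither result, and we do not address
uniqueness.

\subsubsection*{The proof of Merlin and Schlenker}
The argument in \cite{MS} rests on the theorem of Danciger, Maloni and Schlenker
\cite{DMS} describing the dihedral angles of ideal polyhedra in $AdS^3$. The
laminations are approximated by weighted graphs, which are modified in several
steps to meet the conditions of that theorem. Compactness is then obtained from
the width of the polyhedra and their possible degeneration to a rhombus.

We keep from \cite{MS} the plan of solving a finite problem and passing to the
limit. We also keep the observation that boundedness should be applied to the
shorter of the two common perpendiculars of an ideal quadrilateral, which appears
here in Lemma \ref{lm:box}. Polyhedra, the modification of graphs, the width and
the convergence of convex hulls are no longer needed.

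\subsubsection*{Cross-ratios and earthquakes}
Estimating cross-ratios under an earthquake one leaf at a time is a standard
technique, see \cite{Thurston,GHL,Saric}. Lemma \ref{lm:key} plays the role of
the estimate in \cite{BS} that controls the lengths of the bending laminations
by their intersection number.

\subsection{Outline of the proof}

For finite laminations with endpoints $x_i$, Theorem \ref{tm:earthquakes} would
ask for a left earthquake $A$ and a right earthquake $B$ with $A(x_i)=B(x_i)$.
This is not always solvable. We solve instead
\[
A(x_{i+1})=B(x_i).
\]
This equation needs no hypothesis on the laminations (Section \ref{sc:finite}),
so they can be discretized by simply rounding endpoints. Moreover $A\leq B$
everywhere, with equality up to a shift of one index. This yields the
cross-ratio estimate that gives compactness, and the shift disappears in the
limit (Section \ref{sc:proof}).

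Apart from the theorems of Brouwer and Helly, the proof of Theorem
\ref{tm:earthquakes} uses only the classical facts (Q), (E1) and (E2) stated in
Section \ref{sc:background}. Anti-de Sitter geometry appears only in Section
\ref{sc:bending}, where Theorem \ref{tm:bending} is deduced.

\section{Background material}\label{sc:background}

\subsection{Boxes and cross-ratios}\label{ssc:boxes}

We orient $\RP^1$ by increasing values, and write $[a,b]$ for the positive arc
from $a$ to $b$ and $\geo{ab}$ for the geodesic joining these points. For
distinct points $a,b,c,d$ in positive cyclic order, the \emph{box}
$Q=[a,b]\times[c,d]$ is the set of geodesics with one endpoint in each of the two
arcs. Its cross-ratio is
\[
\chi(Q)=\frac{|b-a|\,|d-c|}{|c-b|\,|a-d|},
\]
where factors containing $\infty$ are omitted. It determines $Q$ up to $\PSL$ and
increases when the arcs are enlarged. We write $f(Q)$ for the box with vertices
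$f(a),f(b),f(c),f(d)$.

Let $\gamma$ be the common perpendicular of $\geo{ad}$ and $\geo{bc}$, and let
$D$ be its length. Moving $Q$ to $[-e^D,-1]\times[1,e^D]$, one sees that
\begin{equation}\label{eq:sinh}
\chi(Q)=\sinh^2(D/2).
\end{equation}
One also sees that every geodesic of $Q$ meets $\gamma$, and that any other
geodesic meeting $\gamma$ crosses $\geo{ad}$ or $\geo{bc}$.

For an interval $I=[s,t]\subset\R$ and a non-decreasing function $u$, put
$|u(I)|=u(t)-u(s)$. We use the criterion of Beurling and Ahlfors \cite{BA}.
\begin{itemize}
\item[(Q)] An increasing homeomorphism $u$ of $\R$, extended by
$u(\infty)=\infty$, is quasi-symmetric if and only if there is $H$ such that
$|u(J)|\leq H|u(I)|$ for all adjacent intervals $I,J$ of equal length, taken in
either order.
\end{itemize}

\subsection{Measured laminations}

A leaf of positive mass is called an \emph{atom}. A lamination $\alpha$ is
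\emph{finite} if it has finitely many leaves, and then $|\alpha|$ denotes its
total mass. Convergence of laminations is weak-$*$ convergence of measures.
Quasi-symmetric maps preserve boundedness, since it can be tested on boxes of
bounded cross-ratio (see \cite[Section 2]{MiS}).

The \emph{half-plane over} an open arc $J\subset\RP^1$ is the open half-plane
with ideal boundary $J$.

\begin{lemma}\label{lm:ray}
Let $\alpha$ be a measured lamination and let $z$ be a point of the half-plane
over an open arc $J$. Then some ray from $z$ to a point of $J$ crosses no leaf of
$\alpha$.
\end{lemma}

\begin{proof}
Let $S$ be the leaf containing $z$, or else the closure of the complementary
region containing $z$. Then $S$ is the convex hull of its ideal points. One of
them lies in $J$, because $z$ is not in the convex hull of $\RP^1\setminus J$.
The ray from $z$ to this point stays in $S$.
\end{proof}

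\subsection{Earthquakes}

Let $o,z\in\HH^2$ lie on no atom of $\alpha$, and let $g_\alpha(o,z)\in\PSL$ be
the left earthquake cocycle. When $\alpha$ is finite, it is the product of the
left translations along the leaves crossed by $[o,z]$, in the order of crossing,
with the weights as translation lengths. In general it is a limit of such
products. It satisfies $g_\alpha(o,z')=g_\alpha(o,z)g_\alpha(z,z')$, and
$g_\alpha(z,z')$ is the identity if $i([z,z'],\alpha)=0$. We need two standard
facts, which hold equally for right earthquakes.
\begin{itemize}
\item[(E1)] If $\alpha_n\to\alpha$, and $o,z$ lie on no atom of any of these
laminations, then $g_{\alpha_n}(o,z)\to g_\alpha(o,z)$. See
\cite[Section 3.11]{EM}, and also \cite[Lemma 3.1]{Saric}.
\item[(E2)] If $\alpha$ is bounded, then $z\mapsto g_\alpha(o,z)z$ has a limit at
each point of $\RP^1$, and these limits form a quasi-symmetric homeomorphism. See
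\cite{Thurston,GHL,Saric}.
\end{itemize}
The homeomorphism in (E2) is the representative of $E^l_\alpha$ \emph{based at}
$o$. The next lemma is a variant of \cite[Lemma 3.2]{Saric}. We prove it because
that statement assumes a uniform bound on the $\alpha_n$.

\begin{lemma}\label{lm:continuity}
If finite laminations $\alpha_n$ converge to a bounded lamination $\alpha$, then
suitable representatives of $E^l_{\alpha_n}$ converge uniformly on $\RP^1$ to a
representative of $E^l_\alpha$. The same holds for right earthquakes.
\end{lemma}

\begin{proof}
Let $E_n,E$ be the representatives based at a point $o$ which lies on none of the
countably many atoms involved. Fix an open arc $J$, and a point $z$ of the
half-plane over $J$ which also avoids these atoms. By Lemma \ref{lm:ray} there
are $p_n\in J$ such that the ray $[z,p_n)$ crosses no leaf of $\alpha_n$. Thus
$E_n(p_n)=g_{\alpha_n}(o,z)p_n$.

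Suppose that $p_n\to p$ along a subsequence. Every leaf of $\alpha$ is a limit of
leaves of the $\alpha_n$, so no leaf of $\alpha$ crosses the open ray $(z,p)$.
Hence $E(p)=g_\alpha(o,z)p$, and (E1) gives $E_n(p_n)\to E(p)$ along the
subsequence. It follows that the distance from $E_n(p_n)$ to $E(p_n)$ tends to
$0$. Apply this to each arc $J$ of an arbitrarily fine subdivision of $\RP^1$.
Since $E_n$ and $E$ preserve the cyclic order, $E_n\to E$ uniformly.
\end{proof}

\subsection{Finite earthquakes}\label{ssc:finite}

For real numbers $a<b$, let $\phi^w_{ab}$ be the flow at time $w$ of the vector
field on $\R$ given by
\[
X_{ab}(t)=\frac{(t-a)(b-t)}{b-a}=\Big(\frac1{t-a}+\frac1{b-t}\Big)^{-1}
\quad\text{on }(a,b),\qquad X_{ab}=0\quad\text{elsewhere}.
\]
On $(a,b)$, this flow multiplies $(t-a)/(b-t)$ by $e^w$. So for $w>0$ it is the
left earthquake of weight $w$ along $\geo{ab}$, and it moves points forwards.
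Since $X_{ab}$ is $1$-Lipschitz, $\phi^w_{ab}$ is $e^{|w|}$-bi-Lipschitz. Since
$X_{ab}$ grows with the interval,
\begin{equation}\label{eq:nested}
\phi^w_{ab}\geq\phi^w_{a'b'}\qquad
\text{if }[a,b]\supset[a',b']\text{ and }w\geq0 .
\end{equation}

Let $\alpha$ be a finite lamination whose leaves have real endpoints $a_j<b_j$
and weights $w_j$, for $1\leq j\leq k$. Number them so that each interval
$[a_j,b_j]$ comes before those it contains. The representatives of $E^l_\alpha$
and $E^r_\alpha$ based at a point above all the leaves are
\[
L_\alpha=\phi^{w_1}_{a_1b_1}\circ\dots\circ\phi^{w_k}_{a_kb_k},\qquad
R_\alpha=\phi^{-w_1}_{a_1b_1}\circ\dots\circ\phi^{-w_k}_{a_kb_k}.
\]
These are $e^{|\alpha|}$-bi-Lipschitz homeomorphisms of $\R$, equal to the
identity outside the intervals $(a_j,b_j)$.

A finite earthquake can be performed in stages. If $\alpha=\alpha'+\alpha''$, the
earthquake along $\alpha$ is the earthquake along $\alpha'$ followed by the
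earthquake along the image of $\alpha''$.

\begin{lemma}\label{lm:cr}
Let $\alpha$ be a finite lamination, let $P=[p,r]\times[q,s]$ be a box, and put
$w=i(\geo{pq},\alpha)$. Then
\[
\chi(E^l_\alpha(P))\geq e^{-2w}\chi(P),\qquad
\chi(E^r_\alpha(P))\leq e^{2w}\chi(P).
\]
\end{lemma}

\begin{proof}
Proceeding in stages, we may assume that there is only one leaf.

If the leaf does not cross $\geo{pq}$, take the representative that is the
identity on the side of the leaf containing $\geo{pq}$. It fixes $p$ and $q$, and
moves $r$ and $s$ weakly forwards in the left case and weakly backwards in the
right case. So the box grows in the first case and shrinks in the second.

If the leaf crosses $\geo{pq}$, its weight is $w$. Send its endpoints to $0$ and
$\infty$. Either earthquake is then represented by the identity on one half-line
and multiplication by $e^w$ on the other. This multiplies all distances by
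factors in $[1,e^w]$, and hence multiplies $\chi$ by a factor in
$[e^{-2w},e^{2w}]$.
\end{proof}

\section{Finite laminations and approximate solutions}\label{sc:finite}

\subsection{The shifted equation}

\begin{prop}\label{pr:shift}
Let $\lambda,\mu$ be any two finite laminations with endpoints in $\Z$. There is
a strictly increasing map $x:\Z\to\R$, $i\mapsto x_i$, such that the
homeomorphism
\[
T_x=(L_{x_*\lambda})^{-1}\circ(R_{x_*\mu}+1)
\]
satisfies $T_x(x_i)=x_{i+1}$ for all $i\in\Z$ and $T_x(t)>t$ for all $t\in\R$.
\end{prop}

\begin{proof}
After a translation, all endpoints lie in $\{1,\dots,N\}$. Put
$\kappa=e^{|\lambda|+|\mu|}$ and consider the compact convex set
\[
\Omega=\{(x_0,\dots,x_N)\in\R^{N+1}:\ x_0=0,\quad
\kappa^{-i}\leq x_{i+1}-x_i\leq\kappa^{i}\ \text{ for }0\leq i<N\}.
\]
For $x\in\Omega$, the formula in the statement defines an increasing
$\kappa$-bi-Lipschitz homeomorphism $T_x$ of $\R$. It depends continuously on
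$x$, because the order of the factors in $L_{x_*\lambda}$ and $R_{x_*\mu}$ does
not depend on $x$. Both earthquakes are the identity outside
$(x_1,x_N)=(1,x_N)$, so
\begin{equation}\label{eq:translation}
T_x(t)=t+1\qquad\text{for }t\leq0\text{ and for }t\geq x_N .
\end{equation}
In particular $T_x(0)=1$, and therefore
$\kappa^{-i}\leq T_x^{i+1}(0)-T_x^i(0)\leq\kappa^i$ for all $i\geq 0$. Thus
\[
x\longmapsto\big(0,T_x(0),T_x^2(0),\dots,T_x^N(0)\big)
\]
is a continuous map from $\Omega$ to itself. By Brouwer's theorem it has a fixed
point $x$.

Extend $x$ by $x_i=T_x^i(0)$ for all $i\in\Z$. This sequence is strictly
increasing, and by \eqref{eq:translation} it is unbounded in both directions.
Every real $t$ thus lies in some $[x_i,x_{i+1})$, and then
$T_x(t)\geq x_{i+1}>t$.
\end{proof}

\begin{remark}
The following picture is not needed in the proof. Put $A=L_{x_*\lambda}$ and
$B=R_{x_*\mu}+1$. The points $(x_i,A(x_i))$ and $(x_i,B(x_i))$ are the corners of
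a staircase in $\RP^1\times\RP^1$, whose sides are light-like in
$\partial AdS^3$. So the ideal polyhedra of \cite{MS} are replaced here by an
infinite version of the light-like polygons studied by Tamburelli \cite{Tam}.
\end{remark}

\subsection{Discretization of a pair of laminations}\label{ssc:discrete}

From now on, $\lambda$ and $\mu$ are as in Theorem \ref{tm:earthquakes}. For all
but countably many $\xi\in\RP^1$, the geodesics ending at $\xi$ have measure zero
for $\lambda+\mu$. After a M\"obius change of coordinates, we may assume that
this holds for $\xi=\infty$. The compact sets
\[
K_n=\{\geo{st}:\ -n\leq s,\quad s+1/n\leq t\leq n\}
\]
then increase to a set of full measure.

The map $t\mapsto\lfloor nt\rfloor$ keeps the two endpoints of each geodesic of
$K_n$ distinct. Being monotone, it \emph{creates no crossing}: if the images of
two geodesics cross, then so do the geodesics. It therefore sends
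$\lambda|_{K_n}$ and $\mu|_{K_n}$ to finite laminations with endpoints in $\Z$.
Let $x$ be given by Proposition \ref{pr:shift} for this pair, and set
\[
u_n(t)=\frac{x_{\lfloor nt\rfloor}-x_0}{x_n-x_0},\qquad u_n(\infty)=\infty,\qquad
\alpha_n=(u_n)_*(\lambda|_{K_n}),\qquad\beta_n=(u_n)_*(\mu|_{K_n}).
\]
The function $u_n$ is non-decreasing, fixes $0$ and $1$, creates no crossing, and
separates points at distance at least $1/n$.

Conjugate $L_{x_*\lambda}$ and $R_{x_*\mu}+1$ by the affine map used to define
$u_n$. This gives representatives $A_n$ of $E^l_{\alpha_n}$ and $B_n$ of
$E^r_{\beta_n}$ such that $T_n=A_n^{-1}\circ B_n$ fixes $\infty$ and satisfies
\begin{equation}\label{eq:shift}
T_n(t)>t,\qquad T_n(u_n(t))=u_n(t+1/n)\qquad\text{for all }t\in\R .
\end{equation}
With the convention $\infty\pm1/n=\infty$, the second relation also holds at
$\infty$.

\section{Proof of Theorem \ref{tm:earthquakes}}\label{sc:proof}

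\subsection{Filling laminations and boxes}

Choose $C>0$ such that, for each closed disk of radius $1$, the geodesics meeting
it have mass at most $C$ for $\lambda$ and for $\mu$. This is possible by
boundedness, since such a disk can be surrounded by a fixed number of unit
segments. By strong filling, there is an integer $D\geq1$ such that
\[
i(\gamma,\lambda)+i(\gamma,\mu)\geq8C+8
\]
for every segment $\gamma$ of length $D$. Put $\rho=\sinh^2(D/2)$.

\begin{lemma}\label{lm:box}
Every box $Q_0$ with $\chi(Q_0)=\rho$ contains a box $Q=[a,b]\times[c,d]$ for
which the following holds, possibly with $\lambda$ and $\mu$ exchanged:
\begin{enumerate}
\item $\geo{ad}$ and $\geo{bc}$ are leaves of $\lambda$, and
$2C+4\leq\lambda(Q)\leq CD$;
\item there are $p\in(a,b)$ and $q\in(c,d)$ with $i(\geo{pq},\mu)\leq C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma$ be the common perpendicular associated with $Q_0$ in Section
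\ref{ssc:boxes}. It has length $D$, so we may assume that
$i(\gamma,\lambda)\geq4C+4$. A leaf which meets $\gamma$ and is not in $Q_0$
crosses the perpendicular to $\gamma$ at one of its two endpoints. It then passes
within distance $1$ of that endpoint, since the altitude from the right angle of
a hyperbolic right triangle is less than $\log(1+\sqrt2)$. Hence
$\lambda(Q_0)\geq2C+4$. Also $\lambda(Q_0)\leq CD$, since all geodesics of $Q_0$
meet $\gamma$.

The leaves of $\lambda$ in $Q_0$ form a compact set, ordered by their
intersections with $\gamma$. Let $\geo{ad}$ and $\geo{bc}$ be the two extreme
ones, labelled so that $[a,b]$ and $[c,d]$ are contained in the two arcs of
$Q_0$. Any segment from $\geo{ad}$ to $\geo{bc}$ meets all these leaves, whose
mass exceeds $C$. So $\geo{ad}$ and $\geo{bc}$ are at distance at least $2$. In
particular $a\neq b$ and $c\neq d$, and $Q=[a,b]\times[c,d]$ is a box with
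$\lambda(Q)=\lambda(Q_0)$. This proves (1).

By \eqref{eq:sinh}, $\chi(Q)\geq\sinh^2 1>1$. The box $[b,c]\times[d,a]$ has
cross-ratio $1/\chi(Q)<1$, so by \eqref{eq:sinh} again $\geo{ab}$ and $\geo{cd}$
are at distance less than $2$. Choose $z$ and $z'$ in the half-planes over
$(a,b)$ and $(c,d)$, at distance less than $2$ from each other. Lemma
\ref{lm:ray} gives rays $[z,p)$ and $[z',q)$ which cross no leaf of $\mu$, with
$p\in(a,b)$ and $q\in(c,d)$. A leaf of $\mu$ crossing $\geo{pq}$ separates $p$
from $q$, so it must meet $[z,z']$. This segment lies in a disk of radius $1$,
and (2) follows.
\end{proof}

\subsection{The cross-ratio estimate}

The next lemma is the main step. If a box of small cross-ratio carries mass $m$
for the left earthquake, then that earthquake multiplies a suitable cross-ratio
by roughly $e^m$ or more. The right earthquake has to do the same, and by Lemma
\ref{lm:cr} this requires many of its leaves to cross the box.

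\begin{lemma}\label{lm:key}
Let $A$ and $B$ represent a left and a right earthquake along finite laminations
$\alpha$ and $\beta$. Assume that $T=A^{-1}\circ B$ fixes $\infty$ and that
$T(t)>t$ on $\R$. Let $Q=[a,b]\times[c,d]$ be a box such that no leaf of $\alpha$
crosses $\geo{ad}$ or $\geo{bc}$. Let $p\in(a,b)$ and $q\in(c,d)$ satisfy
$T(p)\in[p,b)$ and $T(q)\in[q,d)$. Put $m=\alpha(Q)$ and $w=i(\geo{pq},\beta)$.
If $m\geq2w+3$, then
\[
\chi(Q)\geq e^{-2m}/16 .
\]
\end{lemma}

\begin{proof}
For $r\in(b,c)$ and $s\in(d,a)$, consider the boxes
\[
P=[p,r]\times[q,s],\qquad P'=[b,r]\times[d,s].
\]
The map $T$ has a lift to the universal cover of $\RP^1$ which moves every point
weakly forwards, by less than a full turn. In that cover we have
$T(p)<b<r\leq T(r)$ and $T(q)<d<s\leq T(s)$. So $P'\subset T(P)$, that is,
$A(P')\subset B(P)$.

Let $A'$ be the left earthquake along $\alpha|_Q$. A leaf of $\alpha$ outside $Q$
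has both endpoints in one of the four arcs $[a,b]$, $[b,c]$, $[c,d]$, $[d,a]$. It
therefore does not cross $\geo{bd}$. Performing $A$ in two stages, and applying
Lemma \ref{lm:cr} to the second stage and to $B$, we get
\begin{equation}\label{eq:chain}
\chi(A'(P'))\leq\chi(A(P'))\leq\chi(B(P))\leq e^{2w}\chi(P).
\end{equation}

This inequality is M\"obius invariant. We evaluate it in coordinates where
\[
(a,b,c,d)=(0,\delta,1-\delta,1),\qquad 0<\delta<1/2,
\]
with $r=1/2$, $s=\infty$ and $A'=L_{\alpha|_Q}$. Since
$\chi(Q)=\delta^2/(1-2\delta)\geq\delta^2$, it suffices to rule out
$\delta\leq e^{-m}/4$. Assume this inequality. Then
\[
\chi(P)=\frac{1/2-p}{q-1/2}\leq2 .
\]
The map $A'$ fixes $0$, $1$ and $\infty$ and is $e^m$-Lipschitz, so
$A'(b)\leq e^m\delta\leq1/4$. Each leaf in $Q$ spans an interval containing
$[b,c]$, so \eqref{eq:nested} gives
\[
A'(r)\geq\phi^m_{bc}(r)=c-\frac{c-b}{1+e^m}\geq1-\delta-e^{-m}
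\geq1-\tfrac54e^{-m}.
\]
Since also $A'(r)\geq r=1/2$, we obtain
\[
\chi(A'(P'))=\frac{A'(r)-A'(b)}{1-A'(r)}\geq\frac{e^m}{5}.
\]
Now \eqref{eq:chain} gives $e^m\leq10e^{2w}$, which contradicts $m\geq2w+3$.
\end{proof}

\begin{remark}\label{rk:mirror}
Conjugation by $t\mapsto-t$ exchanges left and right earthquakes, and turns
$T^{-1}$ into a map which moves real points forwards. So Lemma \ref{lm:key} also
holds with $\alpha$ and $\beta$ exchanged, the conditions on $p$ and $q$ becoming
$T^{-1}(p)\in(a,p]$ and $T^{-1}(q)\in(c,q]$.
\end{remark}

\subsection{The approximate solutions have a quasi-symmetric limit}

Put $\varepsilon=e^{-2(CD+1)}/16$.

\begin{lemma}\label{lm:lower}
For each box $Q_0$ with $\chi(Q_0)=\rho$, we have $\chi(u_n(Q_0))\geq\varepsilon$
for all large $n$.
\end{lemma}

\begin{proof}
Take $Q$, $p$ and $q$ from Lemma \ref{lm:box}, and suppose first that $\lambda$
and $\mu$ are not exchanged there. Write $a_n=u_n(a)$, $p_n=u_n(p)$, and so on.
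For large $n$, the points $a_n,p_n,b_n,c_n,q_n,d_n$ are distinct and in positive
cyclic order. We check the hypotheses of Lemma \ref{lm:key} for $A_n$, $B_n$ and
the box $u_n(Q)$.

Since $u_n$ creates no crossing, no leaf of $\alpha_n$ crosses $\geo{a_nd_n}$ or
$\geo{b_nc_n}$, and $i(\geo{p_nq_n},\beta_n)\leq C$. By \eqref{eq:shift}, we have
$T_n(p_n)\in[p_n,b_n)$ and $T_n(q_n)\in[q_n,d_n)$ for large $n$. Finally,
$m_n=\alpha_n(u_n(Q))$ satisfies
\[
\lambda(Q\cap K_n)\leq m_n\leq
\lambda\big([a-\tfrac1n,b+\tfrac1n]\times[c-\tfrac1n,d+\tfrac1n]\big).
\]
Both bounds tend to $\lambda(Q)$, so $2C+3\leq m_n\leq CD+1$ for large $n$. Lemma
\ref{lm:key} now gives $\chi(u_n(Q_0))\geq\chi(u_n(Q))\geq\varepsilon$.

If $\lambda$ and $\mu$ are exchanged, the same argument applies with Remark
\ref{rk:mirror}, since $T_n^{-1}(u_n(t))=u_n(t-1/n)$.
\end{proof}

\begin{prop}\label{pr:compact}
A subsequence of $(u_n)$ converges uniformly on $\RP^1$ to a quasi-symmetric
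homeomorphism $u$.
\end{prop}

\begin{proof}
Let $I,J\subset\R$ be adjacent intervals, in either order. If $|I|=\rho|J|$,
their three endpoints and $\infty$ are the vertices of a box of cross-ratio
$\rho$, and Lemma \ref{lm:lower} says that
\begin{equation}\label{eq:unequal}
|u_n(J)|\leq\varepsilon^{-1}|u_n(I)|\qquad\text{for large }n.
\end{equation}
By monotonicity, \eqref{eq:unequal} holds whenever $|I|\geq\rho|J|$.

Now let $|I|=|J|$. Cut $J$ into $N=\lceil\rho\rceil$ equal pieces, and add them
to $I$ one at a time. By \eqref{eq:unequal}, each addition multiplies the
increment of $u_n$ by at most $1+\varepsilon^{-1}$. Hence, with
$H=(1+\varepsilon^{-1})^N$,
\begin{equation}\label{eq:equal}
|u_n(J)|\leq H|u_n(I)|\qquad\text{for large }n.
\end{equation}

Since $u_n$ fixes $0$ and $1$, it follows that $(u_n)$ is bounded at each
integer, and hence at each real point. By Helly's selection theorem, a
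subsequence converges pointwise to a non-decreasing function $u:\R\to\R$. This
function fixes $0$ and $1$, and satisfies $|u(J)|\leq H|u(I)|$ for all adjacent
intervals of equal length. This has three consequences.
\begin{itemize}
\item $u$ is strictly increasing. If it were constant on an interval, it would be
constant on the two adjacent intervals of the same length, and so on all of $\R$.
\item $u$ is continuous, because
$u(t+h)-u(t-h)\leq H\big(u(t+3h)-u(t+h)\big)\to0$ as $h\to0^+$.
\item $u$ is onto, because $|u(2t)|\geq(1+1/H)|u(t)|$ for all $t$.
\end{itemize}
By (Q), $u$ is quasi-symmetric. Finally, pointwise convergence of monotone maps
to a homeomorphism of the circle is uniform.
\end{proof}

\subsection{Convergence of the earthquakes}

\begin{proof}[Proof of Theorem \ref{tm:earthquakes}]
Pass to the subsequence of Proposition \ref{pr:compact}. Let $\psi$ be a
continuous function with compact support on the space of geodesics, extended by
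zero to pairs of equal points. The functions $\psi\circ u_n$ converge uniformly
to $\psi\circ u$, and for large $n$ they vanish outside a fixed compact set.
Therefore
\[
\int\psi\,d\alpha_n=\int_{K_n}\psi\circ u_n\,d\lambda
\longrightarrow\int\psi\circ u\,d\lambda .
\]
Thus $\alpha_n\to u_*\lambda$, and likewise $\beta_n\to u_*\mu$. Both limits are
bounded, since $u$ is quasi-symmetric.

By Lemma \ref{lm:continuity}, there are $g_n,h_n\in\PSL$ such that $g_nA_n\to A$
and $h_nB_n\to B$ uniformly, where $A$ represents $E^l_{u_*\lambda}$ and $B$
represents $E^r_{u_*\mu}$. By \eqref{eq:shift}, for every $t\in\RP^1$ the
M\"obius map $k_n=g_nh_n^{-1}$ satisfies
\[
k_n\big(h_nB_n(u_n(t))\big)=g_nA_n\big(u_n(t+1/n)\big).
\]
The argument of $k_n$ tends to $B(u(t))$, and the right-hand side tends to
$A(u(t))$. Taking three distinct values of $t$ shows that $k_n$ converges to some
$k\in\PSL$. Then $k\circ B\circ u=A\circ u$, which means that
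$\cE^r(\mu)(u)=\cE^l(\lambda)(u)$ in $\cT$.
\end{proof}

\section{Bending laminations}\label{sc:bending}

It remains to translate Theorem \ref{tm:earthquakes} into anti-de Sitter
geometry. We use the following result of Mess \cite[Proposition 22]{Mess}, see
also \cite[Proposition 7.6]{BDMS}. The time orientation is the one for which the
future boundary corresponds to the left earthquake.

\begin{prop}[Mess]\label{pr:mess}
Let $f$ be a quasi-symmetric homeomorphism which represents both $E^l_\alpha$ and
$E^r_\beta$. Identify the graph of $f$ in $\partial AdS^3=\RP^1\times\RP^1$ with
$\RP^1$ by the first projection. Then the future and past bending laminations of
its convex hull are $\alpha/2$ and $\beta/2$, respectively.
\end{prop}

\begin{proof}[Proof of Theorem \ref{tm:bending}]
The laminations $2\lambda_+$ and $2\lambda_-$ are bounded and strongly fill. By
Theorem \ref{tm:earthquakes} and (E2), there are quasi-symmetric homeomorphisms
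$u$ and $f$ such that $f$ represents both $E^l_{2u_*\lambda_+}$ and
$E^r_{2u_*\lambda_-}$. Then $U=(u,f\circ u)$ is a parameterized quasicircle whose
image is the graph of $f$. By Proposition \ref{pr:mess}, the first projection
sends the future and past bending laminations of its convex hull to
$u_*\lambda_+$ and $u_*\lambda_-$. This projection is injective on the graph and
its composition with $U$ is $u$, so the bending laminations are $U_*\lambda_+$
and $U_*\lambda_-$.
\end{proof}

\begin{thebibliography}{BDMS21}

\bibitem[BA56]{BA}
A.~Beurling and L.~Ahlfors, \emph{The boundary correspondence under
quasiconformal mappings}, Acta Math. \textbf{96} (1956), 125--142.

\bibitem[BDMS21]{BDMS}
F.~Bonsante, J.~Danciger, S.~Maloni and J.-M.~Schlenker, \emph{The induced metric
on the boundary of the convex hull of a quasicircle in hyperbolic and anti-de
Sitter geometry}, Geom. Topol. \textbf{25} (2021), no.~6. arXiv:1902.04027.

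\bibitem[BS12]{BS}
F.~Bonsante and J.-M.~Schlenker, \emph{Fixed points of compositions of
earthquakes}, Duke Math. J. \textbf{161} (2012), 1011--1054.

\bibitem[DMS20]{DMS}
J.~Danciger, S.~Maloni and J.-M.~Schlenker, \emph{Polyhedra inscribed in a
quadric}, Invent. Math. \textbf{221} (2020), 237--300.

\bibitem[EM87]{EM}
D.~B.~A.~Epstein and A.~Marden, \emph{Convex hulls in hyperbolic space, a theorem
of Sullivan, and measured pleated surfaces}, in: Analytical and geometric aspects
of hyperbolic space, London Math. Soc. Lecture Note Ser. \textbf{111}, 1987,
113--253.

\bibitem[GHL02]{GHL}
F.~P.~Gardiner, J.~Hu and N.~Lakic, \emph{Earthquake curves}, Contemp. Math.
\textbf{311} (2002), 141--195.

\bibitem[MS20]{MS}
L.~Merlin and J.-M.~Schlenker, \emph{Bending laminations on convex hulls of
anti-de Sitter quasicircles}, arXiv:2006.13470 (2020).

\bibitem[Mes07]{Mess}
G.~Mess, \emph{Lorentz spacetimes of constant curvature}, Geom. Dedicata
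\textbf{126} (2007), 3--45.

\bibitem[M\v{S}10]{MiS}
H.~Miyachi and D.~\v{S}ari\'c, \emph{A Fr\'echet topology on measured laminations
and earthquakes in the hyperbolic plane}, arXiv:1006.0941 (2010).

\bibitem[PSS26]{PSS}
R.~Prosanov, J.-M.~Schlenker and G.~A.~Smith, \emph{On $(2,1)$-dimensional
anti-de Sitter spacetimes with convex boundary}, arXiv:2610.05506 (2026).

\bibitem[\v{S}ar08]{Saric}
D.~\v{S}ari\'c, \emph{Bounded earthquakes}, Proc. Amer. Math. Soc. \textbf{136}
(2008), 889--897. arXiv:math/0610331.

\bibitem[Tam19]{Tam}
A.~Tamburelli, \emph{Polynomial quadratic differentials on the complex plane and
light-like polygons in the Einstein Universe}, Adv. Math. \textbf{352} (2019),
483--515.

\bibitem[Thu86]{Thurston}
W.~P.~Thurston, \emph{Earthquakes in two-dimensional hyperbolic geometry}, in:
Low-dimensional topology and Kleinian groups, London Math. Soc. Lecture Note Ser.
\textbf{112}, 1986, 91--112.

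\end{thebibliography}

\end{document}
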